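\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantitative instability with a uniform constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be an unstable vector in a representation of a semisimple $\QQ$-group $G$. By theorems of Shah--Yang and Solan--Tamam, $\log\|gv\|$ is bounded from below by a multiple of a Busemann function, up to a constant that depends on $v$. When $G$ is a Chevalley group, we show that one constant serves all vectors in the Weyl lattices of all irreducible representations. If the nonzero coordinates of the highest weight are large, the constant is zero, which is optimal. For an arbitrary $G$ we remove the dependence on $v$. We also find the best constant for a general convex function, and disprove a conjecture of Solan and Tamam on every symmetric space of noncompact type.
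\end{abstract}

\maketitle

\section{Introduction}

A nonzero vector $v$ in a representation of a semisimple group $G$ is \emph{unstable} if the Zariski closure of its orbit contains $0$. Kempf \cite{kempf} attached to such a vector a direction in $G$ along which it shrinks fastest. In homogeneous dynamics one needs to control $\|gv\|$ in all other directions as well. The following theorem, due to Shah and Yang, does this. Solan and Tamam gave a geometric proof, and identified its right hand side with a multiple of a Busemann function on the symmetric space of $G$.

\begin{thm}[{\cite[Prop.~2.2]{SY}, \cite[Thms.~1.1, 1.3]{ST}}]\label{thm:old}
Let $V$ be a $\QQ$-representation of a semisimple $\QQ$-group $G$, and let $v\in V(\QQ)$ be unstable. There are a rational highest weight vector $w$ in some $\QQ$-representation and $a,c>0$ such that
\[
\log\|gv\|\ge a\log\|gw\|-c\qquad\text{for all }g\in G(\RR).
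\]
\end{thm}

Here $c$ depends on $v$ in an unspecified way. Once $v$ and $w$ are taken to be integral, it can no longer be absorbed by rescaling, and one may ask:
\begin{quote}\centering
How does the best constant $c$ depend on the vector and on the representation?
\end{quote}

The closest earlier results concern integral vectors that are not unstable, for which one asks for a constant lower bound on $\|gv\|$. For products of special linear groups, explicit bounds appear in \cite{chen,maculan,BGOWW}. In general their error terms grow linearly with the degree of the representation. Chen and Yuan \cite{CY} recently proved Bost's conjecture on tensor products of semistable lattices, and their bound for tensor products of standard representations has no error term; see also \cite{BC,GR}. However, the usual integral embedding of the irreducible representation of $\SL_n$ with highest weight $\sum m_i\omega_i$ into a tensor power multiplies norms by $\prod(i!)^{m_i/2}$. So this route also leaves an error that is linear in the highest weight. We show that the true error is bounded, and usually zero, for unstable vectors too and in every Dynkin type.

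\subsection{Main results}
\subsubsection{Chevalley groups}
Let $G$ be a simply connected semisimple Chevalley group with fundamental weights $\omega_1,\dots,\omega_r$, and let $\Gamma=G(\ZZ)$. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation with highest weight vector $e_\lambda$. Let $\Lambda_\lambda$ be its \emph{Weyl lattice}, the smallest admissible lattice containing $e_\lambda$. We use the standard Euclidean norm on $V_\lambda$, with $\|e_\lambda\|=1$ (see \S\ref{ssec:chev}), and write $e_i=e_{\omega_i}$.

Kempf's theory attaches to a nonzero rational vector $v$ an element $\gamma\in\Gamma$ and a weight $\chi=\sum c_i\omega_i$ with rational $c_i\ge0$ (see Definition \ref{de:datum}). Put
\begin{equation}\label{eq:bv}
b_v(g)=\sum_{i=1}^r c_i\log\|g\gamma e_i\|.
\end{equation}
If $v$ is not unstable, then $b_v=0$. If $v$ is unstable and $n\chi$ is integral, then $b_v(g)=\frac1n\log\|gw\|$ for the primitive highest weight vector $w=\gamma e_{n\chi}$. This is a shift of a positive multiple of a Busemann function \cite[Thm.~3.7]{ST}.

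\begin{thm}\label{thm:main}
There are $c\ge0$ and $N\ge1$, depending only on $G$, such that the following holds for every dominant weight $\lambda=\sum m_i\omega_i$, every nonzero $v\in\Lambda_\lambda$ and every $g\in G(\RR)$.
\begin{enumerate}
\item We have
\[\log\|gv\|\ge b_v(g)-c.\]
\item If every nonzero $m_i$ is at least $N$, then
\[\log\|gv\|\ge b_v(g).\]
\end{enumerate}
\end{thm}

\begin{remark}
Part (2) is optimal, since it is an equality for $v=e_\lambda$. The exponents are optimal for every unstable $v$: along $g=\exp(-t\chi)\gamma^{-1}$, $t\ge0$, both sides are $-t|\chi|^2+O(1)$. The choice of lattice matters. Among all integral binary forms of degree $2m$, the form $x^my^m$ is not unstable for $\SL_2$ and has norm $\binom{2m}{m}^{-1/2}$.
\end{remark}

\subsubsection{General groups}
For a fixed representation, the constant is independent of $v$ in the full generality of Theorem \ref{thm:old}. This is much easier, and is close in spirit to the constructions of Bogomolov \cite{bogomolov} and Ramanan--Ramanathan \cite{RR}.

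\begin{thm}\label{thm:general}
Let $G$ be a connected semisimple $\QQ$-group, $\Gamma\subset G(\QQ)$ an arithmetic subgroup, $V$ a normed $\QQ$-representation and $\Lambda\subset V(\QQ)$ a lattice. There are $c\ge0$ and finitely many pairs $(a,w)$, with $a>0$ and $w$ a rational highest weight vector, with the following property. For every unstable $v\in\Lambda$ there are such a pair and $\gamma\in\Gamma$ with
\[
\log\|gv\|\ge a\log\|g\gamma w\|-c\qquad\text{for all }g\in G(\RR).
\]
\end{thm}

\subsubsection{Convex functions}
Solan and Tamam conjectured that every nonconstant convex function on a symmetric space of noncompact type is bounded from below by $a\beta-c$, for some Busemann function $\beta$ and $a>0$ \cite[Conj.~1.5]{ST}.

Let $f$ be a continuous convex function on a locally compact Hadamard space $(M,d)$ with base point $o$. Suppose that its \emph{shrinking rate} $a=-\lim_{t\to\infty}t^{-1}\min_{B(o,t)}f$ is positive. By \cite[Prop.~4.5]{ST} there is a unique geodesic ray $\xi$ from $o$ with $f(\xi(t))/t\to-a$. Its Busemann function is $\beta_\xi(x)=\lim_{t\to\infty}(d(x,\xi(t))-t)$.

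\begin{thm}\label{thm:convex}
\leavevmode
\begin{enumerate}
\item In this setting, $\inf_M(f-a\beta_\xi)=\inf_M(f+a\,d(o,\cdot))$.
\item Let $M$ be a symmetric space of noncompact type, and let $\psi:[0,\infty)\to[0,\infty)$ tend to infinity. There is a Lipschitz convex function $f$ on $M$, of shrinking rate $1$, with
\[f(x)\ge-d(o,x)-\psi(d(o,x)),\]
such that $f-a\beta$ is unbounded from below for every $a>0$ and every Busemann function $\beta$.
\end{enumerate}
\end{thm}

Thus the Busemann bound holds for every convex function that shrinks linearly up to a bounded error. The conjecture fails as soon as any unbounded error is allowed.

\subsection{On the proof}
\hfill\break

\textbf{Reduction theory:} In \S\ref{sec:reduction} we show that the best constant in Theorem \ref{thm:main} is determined by the shortest vectors of the lattices $g\Lambda_\lambda$, where $g$ runs over a compact set of `semistable' elements. Playing Kempf's flag against the canonical flag of a lattice is an idea of \cite{RR}, used in arithmetic by Chen \cite{chen}.

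\textbf{Small points:} In \S\ref{sec:small} we prove a gap principle on flag varieties. For semistable $g$, it shows that the algebraic points of small height are finite in number, rational, and distinct modulo every prime.

\textbf{Short vectors:} In \S\ref{sec:short} we use Zhang's arithmetic ampleness theorem to find small integral forms that vanish only at these points. Contracting with such forms makes a lattice vector shorter. Repeating this, a short vector of large degree produces a short combination of jets at the small points, and those can be excluded directly.

Theorems \ref{thm:main} and \ref{thm:general} are proved in \S\ref{sec:proofs}, and Theorem \ref{thm:convex} in \S\ref{sec:convex}.

\subsection{Further research}
We do not know whether one can always take $N=1$ in Theorem \ref{thm:main}, and the proof gives no explicit value of $N$ or $c$. One can take $N=1$ for $\SL_2$ and $\SL_3$, see Remark \ref{rem:sl3}.

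\section{Preliminaries}

\subsection{Kempf's weight}\label{ssec:kempf}
In this subsection $G$ is any connected semisimple $\QQ$-group. Let $T$ be a maximal $\QQ$-split torus, and identify $\fa=\operatorname{Lie}T(\RR)$ with its dual by the Killing form. For $\chi\in\fa$, let $P_\chi$ be the parabolic subgroup whose roots are those with $\ip\alpha\chi\ge0$.

The \emph{weights} of a rational vector $v\ne0$ are the characters $\nu$ of $T$ for which the component $v_\nu$ is nonzero. Let $\chi(v)$ be the point of their convex hull that is closest to $0$. It is rational, and takes finitely many values on a given representation. We say that $v$ is \emph{in optimal position} if $|\chi(v)|\ge|\chi(\delta v)|$ for all $\delta\in G(\QQ)$. In that case, by \cite[Thm.~4.2]{kempf}, $v$ is unstable if and only if $\chi(v)\neq0$, and $\chi(v)$ is then the direction of Kempf's one-parameter subgroup.

\begin{lem}\label{lem:kempf}
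Let $v$ be in optimal position and $\chi=\chi(v)$.
\begin{enumerate}
\item Every weight $\nu$ of $v$ satisfies $\ip\nu\chi\ge|\chi|^2$.
\item For every $p\in P_\chi(\QQ)$ we have $\chi(pv)=\chi$.
\item For every $s\in\fa$, some weight $\nu$ of $v$ satisfies $\ip\nu\chi=|\chi|^2$ and $\ip\nu s\ge\ip\chi s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the usual property of a closest point. The weights of $pv$ lie in the same half-space, and $|\chi(pv)|\le|\chi|$, which gives (2). Write $\chi$ as a convex combination of weights of $v$. Only weights with equality in (1) can occur, and (3) follows.
\end{proof}

\subsection{Chevalley groups and Weyl lattices}\label{ssec:chev}
From here until the proof of Theorem \ref{thm:general}, $G$ is as in Theorem \ref{thm:main}. See \cite{steinberg} for the following standard facts.

Let $B=TU$ be the standard Borel subgroup, $\Delta=\{\alpha_1,\dots,\alpha_r\}$ the simple roots, and $\fa^+$ the closed dominant chamber. Let $K_\infty\subset G(\CC)$ be the standard compact form, and $K=K_\infty\cap G(\RR)$. Every element $w$ of the Weyl group $W$ has a representative $\dot w\in K\cap\Gamma$.

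The lattice $\Lambda_\lambda$ is generated from $e_\lambda$ by Kostant's $\ZZ$-form of the enveloping algebra. It is $\Gamma$-stable and is the direct sum of its weight components, and $e_\lambda$ is primitive in it. The norm on $V_\lambda$ is the restriction of the $K_\infty$-invariant Hermitian norm with $\|e_\lambda\|=1$. Weight spaces are orthogonal. The map $e_{\lambda+\mu}\mapsto e_\lambda\otimes e_\mu$ induces an equivariant isometric embedding
\begin{equation}\label{eq:cartan}
\Lambda_{\lambda+\mu}\hookrightarrow\Lambda_\lambda\otimes\Lambda_\mu.
\end{equation}

For $I\subset\Delta$, let $L_IU_I$ be the standard parabolic subgroup whose Levi factor $L_I$ has simple roots $I$. Put $\Gamma_I=\Gamma\cap L_I$, and let $C_I\subset\fa$ be the convex cone spanned by $I$. Then
\begin{equation}\label{eq:class}
L_I(\QQ)=\Gamma_I\,(B\cap L_I)(\QQ),\qquad\text{in particular}\quad G(\QQ)=\Gamma B(\QQ).
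\end{equation}
Define $H(g)\in\fa$ by $g\in K\exp(H(g))U(\RR)$, so that $\log\|ge_\lambda\|=\ip\lambda{H(g)}$. If $\delta\in\Gamma_I$, then $\delta e_i=\pm e_i$ for $\alpha_i\notin I$, and hence
\begin{equation}\label{eq:span}
H(g\delta)-H(g)\in\spn I.
\end{equation}

\begin{de}[Kempf datum]\label{de:datum}
A \emph{Kempf datum} of $v$ is a pair $(\gamma,\chi)\in\Gamma\times\fa^+$ such that $\gamma^{-1}v$ is in optimal position and $\chi=\chi(\gamma^{-1}v)$.
\end{de}

Using $W$ one finds such a pair with $\gamma\in G(\QQ)$, and then one with $\gamma\in\Gamma$ by \eqref{eq:class} and Lemma \ref{lem:kempf}(2). Any Kempf datum may be used in \eqref{eq:bv}, which reads $b_v(g)=\ip\chi{H(g\gamma)}$.

We will use \emph{Dickson's lemma} in the following form. Let $S\subset\RR^r$, and suppose that each coordinate takes on $S$ only finitely many values below any given bound. Then there is a finite $S_0\subset S$ such that each element of $S$ dominates an element of $S_0$ in every coordinate.

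\subsection{Heights}
For a prime $p$, equip $V_\lambda\otimes\CC_p$ with the maximum norm in a basis of $\Lambda_\lambda$, and let $K_p$ be the group of integral points in $G(\CC_p)$. Put $\CC_\infty=\CC$. For all $p\le\infty$ the norm is $K_p$-invariant and $G(\CC_p)=K_pB(\CC_p)$. So we can define $H(x)\in\fa$ for $x\in G(\CC_p)$ by $\log\|xe_\lambda\|=\ip\lambda{H(x)}$.

Given $g\in G(\RR)$, put $g_\infty=g$, and $g_p=1$ for finite $p$. The \emph{height} of a nonzero vector $z$ over a number field $k$ is
\[
h_g(z)=\frac1{[k:\QQ]}\sum_{p\le\infty}\ \sum_{\sigma:k\to\CC_p}\log\|g_p\,\sigma z\|.
\]
It is independent of $k$, is Galois invariant, and depends only on the line through $z$.

Let $X_i\subset\PP(V_{\omega_i})$ be the orbit of the line through $e_i$. By \eqref{eq:class}, its rational points are represented by the primitive vectors $\gamma e_i$, $\gamma\in\Gamma$. For these, $h_g(\gamma e_i)=\log\|g\gamma e_i\|$.

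The deepest result we use is the following.

\begin{thm}[Zhang, {\cite[Thms.~4.2 and 5.2]{zhang}}]\label{thm:zhang}
Let $\mathcal X$ be an integral flat projective $\ZZ$-scheme with smooth generic fibre. Let $\mathcal L$ be an ample line bundle on $\mathcal X$, with a smooth conjugation-invariant Hermitian metric of positive curvature. Suppose that the associated height on $\mathcal X(\Qb)$ has a positive lower bound. Then, for all large $m$, the space $H^0(\mathcal X,\mathcal L^m)\otimes\QQ$ is spanned by integral sections of supremum norm less than $1$.
\end{thm}

\section{Reduction to semistable elements}\label{sec:reduction}

\begin{de}[Semistable element]
An element $g\in G(\RR)$ is \emph{semistable} if $\|g\gamma e_i\|\ge1$ for all $\gamma\in\Gamma$ and all $i$. Equivalently, $H(g\gamma)\in C_\Delta$ for all $\gamma\in\Gamma$.
\end{de}

The semistable elements form a compact subset of $G(\RR)/\Gamma$. Indeed, the condition is closed. Every coset meets a Siegel set, on which the unipotent part is bounded and $\ip{\alpha_i}{H(g)}\le t_0$ for a fixed $t_0>0$. If also $H(g)=\sum a_i\alpha_i$ with $a_i\ge0$, then $|H(g)|^2\le t_0\sum a_i$, so $H(g)$ is bounded.

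The next lemma is a form of the canonical reduction of Grayson and Behrend \cite{grayson,behrend}. We include a proof.

\begin{lem}\label{lem:canonical}
Let $g\in G(\RR)$ and $I\subset\Delta$. There are $\delta\in\Gamma_I$, $J\subset I$ and $s\in H(g)+\spn I$ such that:
\begin{enumerate}
\item $\ip\alpha s=0$ for $\alpha\in J$, and $\ip\alpha s<0$ for $\alpha\in I\setminus J$;
\item $g\delta=k\exp(s)\,l\,u$, where $k\in K$, $u\in U_J(\RR)$, and $l\in L_J(\RR)$ is semistable.
\end{enumerate}
\end{lem}

\begin{proof}
Adding an element of $C_I$ to a point does not increase its distance to $C_I$. So, by \eqref{eq:span} and Dickson's lemma for the coordinates $\log\|g\delta e_i\|$, some $\delta\in\Gamma_I$ maximizes the distance from $H(g\delta)$ to $C_I$. Let $H(g\delta)-s$ be the closest point of $C_I$. This point is orthogonal to $s$, and $\ip\alpha s\le0$ for $\alpha\in I$. Put $J=I\cap s^\perp$. Write $g\delta=k\exp(s)lu$ as in (2), using $G(\RR)=KL_J(\RR)U_J(\RR)$. We have to show that $l$ is semistable.

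Let $\delta'\in\Gamma_J$, and let $H'-s'$ be the point of $C_I$ closest to $H'=H(g\delta\delta')$. Then $|s'|\le|s|$ by maximality, while \eqref{eq:span} gives
\[\ip{s'}s\ge\ip{H'}s=\ip{H(g\delta)}s=|s|^2.\]
Hence $s'=s$. Since $\exp(s)$ is central in $L_J$, we obtain
\begin{equation}\label{eq:Jss}
H(l\delta')=H'-s\in C_I\cap s^\perp=C_J\qquad(\delta'\in\Gamma_J).
\end{equation}

Now let $\gamma\in\Gamma$. By the Bruhat decomposition and \eqref{eq:class}, we have $\gamma\in u'\delta'\dot wB(\QQ)$, where $u'\in U_J(\QQ)$, $\delta'\in\Gamma_J$, and $w^{-1}J$ consists of positive roots. Thus $\gamma e_i=t\,u'\delta'\dot we_i$ for some $t\in\QQ^\times$.

Grade $V_{\omega_i}$ by pairing weights with $\sum_{\alpha_j\notin J}\omega_j$. This orthogonal grading is preserved by $L_J$, and the lowest component of $\gamma e_i$ is $t\delta'\dot we_i$. That component is integral and $\delta'\dot we_i$ is primitive, so $|t|\ge1$. The vector $\dot we_i$ is fixed by $U\cap L_J$. Therefore
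\[
\log\|l\gamma e_i\|\ge\log\|l\delta'\dot we_i\|=\ip{w\omega_i}{H(l\delta')}\ge0,
\]
by \eqref{eq:Jss} and the positivity of $w^{-1}J$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\mu(\lambda)$ be the infimum of $\|gv\|$ over all semistable $g$ and all nonzero $v\in\Lambda_\lambda$. Then
\[
\log\|gv\|\ge b_v(g)+\log\mu(\lambda)
\]
for all $g\in G(\RR)$ and all nonzero $v\in\Lambda_\lambda$. No larger constant has this property.
\end{prop}

\begin{proof}
The last claim holds because $b_v(g)\ge0$ for semistable $g$.

Let $(\gamma,\chi)$ be a Kempf datum of $v$, and $I=\Delta\cap\chi^\perp$. Apply Lemma \ref{lem:canonical} to $g\gamma$, and put $v'=\delta^{-1}\gamma^{-1}v$. Then
\[
\|gv\|=\|\exp(s)luv'\|,\qquad b_v(g)=\ip\chi s.
\]
Grade $V_\lambda$ by the pairs $(\ip\nu\chi,-\ip\nu s)$, ordered lexicographically. By Lemma \ref{lem:kempf} we have $\chi(v')=\chi$, and the lowest nonzero component $v''\in\Lambda_\lambda$ of $v'$ has degree $(|\chi|^2,-t)$ with $t\ge\ip\chi s$. The roots of $L_J$ have degree zero, and those of $U_J$ have positive degree. Hence the lowest component of $\exp(s)luv'$ is $e^tlv''$, and
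\[
\|gv\|\ge e^t\|lv''\|\ge e^{b_v(g)}\mu(\lambda).\qedhere
\]
\end{proof}

\section{Points of small height on flag varieties}\label{sec:small}

Fix a fundamental weight $\omega=\omega_i$, and write $X=X_i$. The goal of this section is the following.

\begin{prop}\label{prop:small}
There is $\varepsilon>0$ such that, for every semistable $g$, we have $h_g\ge0$ on $X(\Qb)$, and
\[Z_g=\{z\in X(\Qb):h_g(z)<\varepsilon\}\]
is a finite set of rational points, pairwise distinct modulo every prime.
\end{prop}

\subsection{A local inequality}
Let $p\le\infty$ and $x\in G(\CC_p)$. Define $\phi_x:\fa\to\RR$ by
\[
\phi_x(w\chi)=\ip\chi{H(x\dot w)}\qquad(w\in W,\ \chi\in\fa^+).
\]
For an integral weight $\nu=w\lambda$ with $\lambda$ dominant, the vector $e_\nu=\dot we_\lambda$ is well defined up to sign, and $\phi_x(\nu)=\log\|xe_\nu\|$. Thus $\phi_x$ is well defined, continuous, and linear on each chamber. The next lemma is the familiar convexity behind the complementary polyhedra of \cite{behrend}.

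\begin{lem}\label{lem:convex}
The function $\phi_x$ is convex.
\end{lem}

\begin{proof}
It suffices to check convexity across each wall. Replacing $x$ by $x\dot w$, we may take the wall between $\fa^+$ and $s_\alpha\fa^+$, where $\alpha\in\Delta$. Write $x=k\,u_\alpha(\zeta)\,a\,u$, with $k\in K_p$, $a\in T$, $u\in U_{\{\alpha\}}$, and $u_\alpha$ the root homomorphism. A computation in $\SL_2$ gives
\[
H(x\dot s_\alpha)=s_\alpha H(x)+t\alpha^\vee,\qquad t=\log\|(\zeta,1)\|\ge0.
\]
So on the two chambers $\phi_x(\chi)=\ip\chi{H(x)}+t\max(0,-\ip\chi{\alpha^\vee})$.
\end{proof}

For distinct $\nu,\nu'\in W\omega$, it follows that
\[
D_x:=\phi_x(\nu)+\phi_x(\nu')-\phi_x(\nu+\nu')\ge0.
\]
Let $\kappa>0$ be the minimum of $1-|\nu+\nu'|/(2|\omega|)$ over all such pairs. Let $d_p(z,z')=\|z\wedge z'\|/(\|z\|\|z'\|)\le1$ be the projective distance.

\begin{lem}\label{lem:gap}
Put $d=d_p(xe_\nu,xe_{\nu'})$. Then $D_x\ge\kappa\log(1/d)-\log\theta_p$, where $\theta_\infty=\sqrt2$, and $\theta_p=1$ for finite $p$.
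\end{lem}

\begin{proof}
Multiplying $x$ on the left by an element of $K_p$, assume that $z=xe_\nu$ is proportional to $e_\omega$. The part of $z'=xe_{\nu'}$ in the other weight spaces then has norm $d\|z'\|$. Choose $a\in T(\CC_p)$ with
\[|\mu(a)|=d^{\ip\mu\omega/(2|\omega|^2)}\]
for every character $\mu$. This is possible because the exponents are rational.

The weights of $V_\omega$ have length at most $|\omega|$. Hence $\|az\|=d^{1/2}\|z\|$ and $\|az'\|\le\theta_pd^{1/2}\|z'\|$. The weights of the representation containing $e_{\nu+\nu'}$ have length at most $|\nu+\nu'|$, so there $a$ multiplies norms by at least $d^{1-\kappa}$. Altogether,
\[0\le D_{ax}\le D_x+\kappa\log d+\log\theta_p.\qedhere\]
\end{proof}

\subsection{Global consequences}

\begin{lem}\label{lem:nonneg}
If $g$ is semistable, then $h_g\ge0$ on $X_j(\Qb)$ for all $j$.
\end{lem}

\begin{proof}
This is the usual Galois descent argument. Suppose that $h_g(\gamma e_j)<0$ for some $\gamma\in G(k)$, with $k/\QQ$ finite and Galois. For $\gamma\in G(k)$ and $\chi\in\fa$ put
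\[
\Psi(\gamma,\chi)=\frac{|\chi|^2}2+\frac1{[k:\QQ]}\sum_{p,\sigma}\phi_{g_p\sigma\gamma}(\chi).
\]
This is strictly convex in $\chi$, and $\Psi(\gamma,w\chi)=\Psi(\gamma\dot w,\chi)$. For dominant $\chi=\sum c_j\omega_j$ it equals $|\chi|^2/2+\sum c_jh_g(\gamma e_j)$, and so depends only on $\gamma B(k)$. By Northcott's theorem and Dickson's lemma, $\Psi$ attains its minimum at some $(\gamma,\chi)$ with $\chi$ dominant. This minimum is negative.

Let $\iota\in\operatorname{Gal}(k/\QQ)$, and write $\iota\gamma=\gamma b\dot wb'$ with $b,b'\in B(k)$. Then $\chi$ and $w\chi$ both minimize $\Psi(\gamma b,\cdot)$, so $w\chi=\chi$. Hence $w\omega_j=\omega_j$ whenever $c_j>0$, and for these $j$ the line through $\gamma e_j$ is fixed by $\iota$. These lines are therefore rational, and have nonnegative height by semistability. So $\Psi(\gamma,\chi)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
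Let $z\ne z'$ lie in $Z_g$. By the Bruhat decomposition, they are the lines through $\gamma e_\nu$ and $\gamma e_{\nu'}$, for some $\nu\ne\nu'$ in $W\omega$ and some $\gamma$ defined over a number field $k$. The height of $\gamma e_{\nu+\nu'}$ is a nonnegative combination of heights of points on the $X_j$. By Lemma \ref{lem:nonneg},
\begin{equation}\label{eq:gap}
\frac1{[k:\QQ]}\sum_{p,\sigma}D_{g_p\sigma\gamma}=h_g(z)+h_g(z')-h_g(\gamma e_{\nu+\nu'})<2\varepsilon.
\end{equation}
All terms on the left are nonnegative.

Fix $d_0>0$ with $\kappa\log(1/d_0)\ge1+\log\sqrt2$. Fix $n_0$ such that among any $n_0$ points of $X(\CC)$, two are at distance less than $d_0$. Choose $\varepsilon$ with
\[
n_0^2\,\varepsilon<1,\qquad 2\varepsilon<\frac{\kappa\log2}{n_0!}.
\]
By \eqref{eq:gap} and Lemma \ref{lem:gap}, the proportion of embeddings $\sigma:k\to\CC$ with $d_\infty(g\sigma z,g\sigma z')<d_0$ is less than $2\varepsilon$. If $Z_g$ contained $n_0$ points, then every embedding of a common field of definition would bring some pair this close. That would give $1\le2\varepsilon\binom{n_0}2$, which is false. Hence $|Z_g|<n_0$.

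The set $Z_g$ is Galois stable, so its points generate a Galois extension $k_0/\QQ$ of degree at most $n_0!$. Suppose that $z$ and $z'$ are congruent modulo a prime of $k_0$ above $p$. Then the average of $-\log d_p(\sigma z,\sigma z')$ over the embeddings into $\CC_p$ is at least $(\log p)/[k_0:\QQ]$. By Lemma \ref{lem:gap}, this contradicts \eqref{eq:gap}. So the points of $Z_g$ are distinct modulo every prime. In particular, every inertia group fixes them, and $k_0$ is unramified at all finite primes. By Minkowski's theorem, $k_0=\QQ$.
\end{proof}

\section{Short vectors in Weyl lattices}\label{sec:short}

We need a version of the length of a shortest vector that behaves well under tensor products.

\begin{de}[Tensor minimum]
For a Euclidean lattice $\Sigma$, let $\tau(\Sigma)$ be the infimum of the lengths of nonzero vectors of $\Sigma\otimes E$, where $E$ runs over all Euclidean lattices whose nonzero vectors have length at least $1$.
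\end{de}

Nonzero vectors of $\Sigma$ have length at least $\tau(\Sigma)$, and rescaling shows that
\begin{equation}\label{eq:tau}
\tau(\Sigma\otimes\Sigma')\ge\tau(\Sigma)\,\tau(\Sigma').
\end{equation}
If the norm on $\Sigma\otimes\RR$ is at least $\theta$ times the Euclidean coordinate norm in some basis of $\Sigma$, then $\tau(\Sigma)\ge\theta$. Hence \emph{$\tau$ has a positive lower bound on any compact family of lattices.}

Keep $\omega$ and $X$ as in \S\ref{sec:small}, and put $\Lambda=\Lambda_\omega$. Identify $V_{m\omega}$ with the span of the tensors $z^{\otimes m}$, where $z$ runs over the cone above $X$. Let
\[\Sigma_m=V_{m\omega}\cap\Lambda^{\otimes m}\supset\Lambda_{m\omega}.\]

\begin{prop}\label{prop:short}
There is $N$ such that $\tau(g\Sigma_m)\ge1$ for all semistable $g$ and all $m\ge N$.
\end{prop}

Since $\Sigma_m$ is $\Gamma$-stable, by compactness it suffices to prove this for the semistable $g$ in a neighbourhood of a given semistable element $g_0$. Fix $g_0$. Put $Z=Z_{g_0}$, which may be empty, and represent its points by primitive vectors of $\Lambda$.

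\subsection{Contraction by small forms}
Let $S_m$ be the group of forms of degree $m$ on $\Lambda$ with integer coefficients. The symmetric tensors in $\Lambda^{\otimes m}$ are identified with the homomorphisms $S_m\to\ZZ$, in such a way that $z^{\otimes m}(F)=F(z)$. Then $\Sigma_m$ consists of those that vanish on the ideal of $X$.

For $F\in S_j$ and $m\ge j$, define the contraction $\partial_F:\Sigma_m\to\Sigma_{m-j}$ by $(\partial_Fv)(F')=v(FF')$. It is the restriction of $F\otimes1$ to $V_{m\omega}\subset V_{j\omega}\otimes V_{(m-j)\omega}$. Let $|F|_g$ be the norm of $F$ as a functional on $V_{j\omega}$, with respect to $\|g\cdot\|$. For any Euclidean lattice $E$ we then have
\begin{equation}\label{eq:contract}
\|g\,\partial_Fv\|\le|F|_g\,\|gv\|\qquad(v\in\Sigma_m\otimes E).
\end{equation}

\begin{lem}\label{lem:forms}
There are $j\ge1$, a finite set $\cF\subset S_j$ whose common zero set in $X(\CC)$ is $Z$, and a compact neighbourhood $\Omega$ of $g_0$, such that $|F|_g\le1/2$ for all $F\in\cF$ and $g\in\Omega$.
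\end{lem}

\begin{proof}
For a form $F$ and $z\in X(\CC)$, write $[F](z)=|F(z)|/\|g_0z\|^{\deg F}$. Choose a finite set $\cF'$ of integral forms of one degree whose common zero set in $X(\CC)$ is $Z$. Choose $C>1$ with $[F']\le C$ for all $F'\in\cF'$. Let $\rho:X(\CC)\to[-1,1]$ be a smooth conjugation-invariant function, equal to $1$ on $Z$, and equal to $-1$ wherever $\max_{F'}[F']\ge C^{-3}$.

For small $\eta\in(0,\varepsilon/2)$, the function $z\mapsto e^{\eta\rho(z)}\|g_0z\|$ defines a metric of positive curvature on $\mathcal O_X(1)$. By Proposition \ref{prop:small}, the corresponding height is at least $\eta$ on $Z$, and at least $\varepsilon-\eta$ elsewhere. Apply Theorem \ref{thm:zhang} to the closure of $X$ in $\PP(\Lambda)$. In large degree every section comes from an integral form. We obtain a finite set $\cF''$ of integral forms of some degree $n\ge1$, with no common zero in $X(\CC)$, such that $[F'']\le e^{n\eta\rho}$ for all $F''\in\cF''$.

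Choose positive integers $a,b$ with $a\log C<bn\eta<3a\log C$. Let $\cF$ consist of the products $(F')^a(F'')^b$, and let $j$ be their degree. Their common zero set is $Z$, and each $F\in\cF$ satisfies
\[
\sup[F]\le\max\left(C^ae^{-bn\eta},\,C^{-3a}e^{bn\eta}\right)<1.
\]
By Schur orthogonality,
\[
|F|_{g_0}^2=\dim V_{j\omega}\int_{K_\infty}|F(g_0^{-1}ke_\omega)|^2\,dk\le\dim V_{j\omega}\cdot\sup[F]^2.
\]
The dimension grows polynomially in $j$. So, after multiplying $a$ and $b$ by a large integer, we have $|F|_{g_0}<1/2$. This inequality persists near $g_0$.
\end{proof}

\subsection{Vectors supported on the small points}

\begin{lem}\label{lem:jets}
There is $m_0\ge j$ with the following property. Let $m\ge m_0$, let $g\in\Omega$ be semistable, and let $E$ be a Euclidean lattice whose nonzero vectors have length at least $1$. If $0\ne v\in\Sigma_m\otimes E$ and $\partial_Fv=0$ for all $F\in\cF$, then $\|gv\|\ge1$.
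\end{lem}

\begin{proof}
Throughout, `large $m$' refers to a bound independent of $g$, $E$ and $v$.

\emph{Step 1: $v$ is an integral combination of jets.} View $v$ as a homomorphism $S_m\to E$. It vanishes on the ideal generated over $\QQ$ by $\cF$ and the ideal of $X$. The zero set of this ideal is $Z$. So there is $q$ such that, in all large degrees, the ideal contains every form whose jet of order $q$ vanishes at each point of $Z$.

For $z\in Z$, choose a basis $z,y_1,\dots,y_n$ of $\Lambda$, with dual coordinates $x_0,\dots,x_n$. For a multi-index $\alpha$ with $|\alpha|\le q$, let $e_{z,\alpha}$ be the coefficient of $t^\alpha$ in $(z+\sum t_iy_i)^{\otimes m}$. These functionals are the coordinates of the jet map
\[S_m\to\bigoplus_{z\in Z,\ |\alpha|\le q}\ZZ.\]
We claim that this map is onto for large $m$. Distinct $z,z'\in Z$ are linearly independent modulo every prime. Hence some integral linear form $\ell_{z,z'}$ takes the value $1$ at $z$ and $0$ at $z'$. The form
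\[
x_1^{\alpha_1}\cdots x_n^{\alpha_n}\prod_{z'\ne z}\ell_{z,z'}^{\,q+1},
\]
multiplied by a suitable power of $x_0$, has degree $m$. Its jet at $z$ is $t^\alpha$ plus terms of higher order, and its jets at the other points vanish. This proves the claim.

Since $v$ factors through the jet map, it follows that
\[
v=\sum_{z\in Z}v_z,\qquad v_z=\sum_{|\alpha|\le q}e_{z,\alpha}\otimes u_{z,\alpha},\qquad u_{z,\alpha}\in E.
\]

\emph{Step 2: if $v_z\ne0$, then $\|gv_z\|\ge1$.} Since $z$ is rational and $g$ is semistable, $\|gz\|\ge1$. Let $k$ be the largest $|\alpha|$ with $u_{z,\alpha}\ne0$. If $k=0$, then $\|gv_z\|=\|gz\|^m\|u_{z,0}\|\ge1$.

Suppose that $k\ge1$, and let $\pi$ be the orthogonal projection onto $(gz)^\perp$. Choose $k$ of the $m$ tensor positions. Apply $\pi$ in these positions and $1-\pi$ in the others. The $\binom mk$ projections obtained in this way are mutually orthogonal. Up to the order of the factors, each sends $gv_z$ to $(gz)^{\otimes(m-k)}$ tensored with a nonzero vector of $(\pi g\Lambda)^{\otimes k}\otimes E$. Thus
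\[
\|gv_z\|^2\ge\binom mk\,\tau(\pi g\Lambda)^{2k}.
\]
The lattices $\pi g\Lambda$ lie in a compact family and $1\le k\le q$, so this is at least $1$ for large $m$.

\emph{Step 3: the vectors $gv_z$ are almost orthogonal.} Put $\hat z=gz/\|gz\|$. Let $Y_z$ be the span of the pure tensors in which at least $m-q$ factors equal $\hat z$. Then $gv_z\in Y_z\otimes E$. The space $Y_z$ has an orthonormal basis of at most $(1+mn)^q$ such tensors. For $z\ne z'$, the inner product of a basis vector of $Y_z$ with one of $Y_{z'}$ is at most $|\ip{\hat z}{\hat z'}|^{m-2q}$ in absolute value, and $|\ip{\hat z}{\hat z'}|$ is bounded away from $1$ on $\Omega$. Hence the orthogonal projection $Y_z\to Y_{z'}$ tends to $0$ in operator norm, uniformly on $\Omega$. Tensoring with $E$ does not change this norm. So for large $m$,
\[
\|gv\|^2\ge\frac12\sum_{z\in Z}\|gv_z\|^2.
\]
If at least two of the $v_z$ are nonzero, this and Step 2 give $\|gv\|\ge1$. If only one is nonzero, Step 2 suffices.
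\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Let $\theta>0$ be a lower bound for $\tau(g\Sigma_m)$ over $g\in\Omega$ and $0\le m<m_0$. Suppose that $g\in\Omega$ is semistable, $m\ge m_0$ and $\tau(g\Sigma_m)<1$. Take $E$ as above and $0\ne v\in\Sigma_m\otimes E$ with $\|gv\|<1$.

By Lemma \ref{lem:jets}, $\partial_Fv\ne0$ for some $F\in\cF$. This vector has degree $m-j$ and, by \eqref{eq:contract}, at most half the length of $v$. Repeat until the degree drops below $m_0$. This takes more than $(m-m_0)/j$ steps, so
\[\theta\le2^{-(m-m_0)/j}.\]
Hence $m$ is bounded in terms of $\theta$, $m_0$ and $j$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $N$ so that Proposition \ref{prop:short} holds for every fundamental weight. Then $\tau(g\Lambda_{m\omega_i})\ge1$ for semistable $g$, if $m\geq N$ or $m=0$. By compactness there is $\theta\in(0,1]$ with $\tau(g\Lambda_{m\omega_i})\ge\theta$ for all semistable $g$, all $i$ and all $m<N$. By \eqref{eq:cartan} and \eqref{eq:tau},
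\[
\tau(g\Lambda_\lambda)\ge\prod_{i=1}^r\tau(g\Lambda_{m_i\omega_i}).
\]
Hence $\mu(\lambda)\ge\theta^r$ for all $\lambda$, and $\mu(\lambda)\ge1$ under the hypothesis of (2). Proposition \ref{prop:reduction} gives the theorem, with $c=-r\log\theta$.
\end{proof}

\begin{remark}\label{rem:sl3}
For $\SL_n$, semistability means that all sublattices of $g\ZZ^n$ have covolume at least $1$, and the same then holds for the dual lattice. A tensor of rank $k$ in $g\ZZ^n\otimes E$ lies in $A\otimes E'$ for sublattices $A,E'$ of rank $k$. By the AM--GM inequality for its singular values, its length is at least $\sqrt k\,(\operatorname{covol}A\cdot\operatorname{covol}E')^{1/k}$. This is at least $1$ by Minkowski's convex body theorem (compare \cite[Thm.~1.3]{GR} and \cite{BC}). So in Theorem \ref{thm:main}(2) no condition on $m_1$ or $m_{n-1}$ is needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
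We use the notation of \S\ref{ssec:kempf}. For an unstable $v\in\Lambda$, choose $\gamma_1\in G(\QQ)$ such that $\gamma_1^{-1}v$ is in optimal position. There are finitely many possibilities for $\chi=\chi(\gamma_1^{-1}v)\ne0$, so we may fix one. Write $P_\chi=LU$, where $L$ is the centralizer of $\chi$ and $U$ is the unipotent radical. For some $n\ge1$ there is a rational highest weight vector $w_0$ of weight $n\chi$ whose line is stabilized by $P_\chi$ \cite[\S12]{BT}.

By reduction theory \cite[\S\S12--15]{borel}, there are finite sets $F\subset G(\QQ)$, $F'\subset L(\QQ)$ and a compact set $\Omega\subset L(\RR)$ such that
\[
G(\QQ)=\Gamma FP_\chi(\QQ),\qquad L(\RR)=\Omega\exp(\fa)F'(\Gamma\cap L).
\]
By Lemma \ref{lem:kempf}(2) we may take $\gamma_1\in\Gamma F$. Since $G(\RR)/P_\chi(\RR)$ is compact, every $g$ admits a decomposition
\[g\gamma_1=x\exp(s)u\delta,\]
with $x$ in a fixed compact set, $s\in\fa$, $u\in U(\RR)$ and $\delta\in F'(\Gamma\cap L)$.

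The vector $v'=\delta\gamma_1^{-1}v$ is in optimal position, has $\chi(v')=\chi$, and lies in a rational lattice independent of $v$ and $g$. Take a weight $\nu$ of $v'$ as in Lemma \ref{lem:kempf}(3). By part (1) of that lemma, $(uv')_\nu=v'_\nu$. Also, $\delta w_0$ ranges over a finite set of multiples of $w_0$. Therefore
\[
\|gv\|\gg e^{\ip\nu s}\|v'_\nu\|\gg e^{\ip\chi s}\gg\|g\gamma_1w_0\|^{1/n},
\]
with implied constants independent of $v$ and $g$. The required pairs are $(1/n,w)$ with $w\in Fw_0$.
\end{proof}

\section{General convex functions}\label{sec:convex}

\begin{proof}[Proof of Theorem \ref{thm:convex}(1)]
Put $A=\inf(f+a\,d(o,\cdot))$. Since $\beta_\xi\ge-d(o,\cdot)$, we have $\inf(f-a\beta_\xi)\le A$. For the converse we may assume that $A$ is finite.

Fix $x\in M$. As $s\to\infty$, the segments from $x$ to $\xi(s)$ converge to a ray $\zeta$ asymptotic to $\xi$, and $\beta_\zeta=\beta_\xi-\beta_\xi(x)$; see \cite[\S II.8]{BH}. Convexity along these segments gives, in the limit, $f(\zeta(t))\le f(x)-at$. Hence
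\[
f(x)\ge A-a\big(d(o,\zeta(t))-t\big).
\]
As $t\to\infty$, the right hand side tends to $A-a\beta_\zeta(o)=A+a\beta_\xi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(2)]
Write $M=K\backslash G$, where $G$ is now a real semisimple group. A restricted root gives a subgroup locally isomorphic to $\SL_2(\RR)$, whose orbit through $o$ is a totally geodesic hyperbolic plane. After rescaling the metric, identify this plane with the upper half-plane, with $o=i$. The horocycle $\RR+i$ is the orbit of $o$ under a unipotent one-parameter subgroup $u(t)$.

Every Busemann function of $M$ is bounded from below on this horocycle. Indeed, by \cite[Thm.~3.7]{ST} its restriction is a constant plus a nonnegative combination of functions $\log\|u(t)w\|$ with $w\ne0$. Each $\|u(t)w\|^2$ is a polynomial in $t$ without real zeros. So it suffices to make $f$ unbounded from below on the horocycle.

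Choose $r_1\ge1$ and $r_{n+1}\ge2r_n$ such that $\psi\ge n$ on $[r_n,\infty)$. The half-plane $Y_n=\{z:|z|\ge e^{r_n}\}$ is a convex subset of $M$ at distance $r_n$ from $o$. Let $\xi(t)=ie^t$, and put
\[
f(x)=2+\beta_\xi(x)+\sum_{n\ge1}\frac{d(x,Y_n)-r_n}{r_n}.
\]
The $n$th summand is convex, is $r_n^{-1}$-Lipschitz, and vanishes at $o$. So $f$ is convex and Lipschitz.

With $R=d(o,x)$, the $n$th summand is at least $-\min(1,R/r_n)$. The sum of these minima is $o(R)$, and it is at most $\#\{n:r_n\le R\}+2\le\psi(R)+2$. This gives the stated lower bound. All summands are nonpositive on $\xi$, so the shrinking rate is $1$.

Finally, consider the point $z_k=e^{r_k}+i$ of the horocycle. It lies in $Y_n$ for $n\le k$. Moving vertically shows that $d(z_k,Y_n)\le r_n$ for all $n$. Since $\beta_\xi(z_k)=0$, we get $f(z_k)\le2-k\to-\infty$.
\end{proof}

\end{document}
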